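\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{Lem}{Lemma}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Pro}{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eq}{\mathbf e_q}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\halmos}{\hfill$\square$\medskip}

\begin{document}

\title{The simultaneous ruin problem\\ with arbitrary dependent claims}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the probability that several insurance companies are in deficit at
the same time, when the joint law of their claims is arbitrary. We obtain a
formula of Pollaczek--Khinchine type for this probability and for the Laplace
transform of the ruin time. It holds for any number of companies in the
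Cram\'er--Lundberg model, and for two companies in every spectrally negative
L\'evy model with positive drift. For two companies the series in this formula
sums to a mean recovery time, which gives a ballot theorem in the plane. Under
a non-lattice condition we then express the Laplace transform in the initial
reserves through a single conformal map. For exponential claims with common
shocks this map is found in terms of the Weierstrass function.
\end{abstract}

\section{A simultaneous ruin problem}\label{s:intro}

Consider $d\ge2$ insurance companies whose reserves at time $t$ form the vector
$u+X(t)$. Here $X$ is a L\'evy process in $\R^d$, started at $0$, none of whose
coordinates jumps upwards. We write $\Sigma$ for its Gaussian covariance, $\Pi$
for its L\'evy measure, and $\kappa(\beta)=\log E[e^{\beta\cdot X(1)}]$ for its
Laplace exponent. The main example is the Cram\'er--Lundberg model
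\begin{equation}\label{CL}
X(t)=pt-\sum_{k=1}^{N(t)}C^{(k)},
\end{equation}
where $p$ is the vector of premium rates, $N$ is a Poisson process of rate
$\lambda$, and the $C^{(k)}$ are independent copies of a claim vector
$C\in[0,\infty)^d$, independent of $N$. The coordinates of $C$ may depend on
each other in any way, and may vanish. Our only standing assumption is the net
profit condition
\[
m_i:=E[X_i(1)]>0,\qquad i=1,\dots,d .
\]
Simultaneous ruin occurs at the time
\[
\tau(u)=\inf\{t\ge0:\ u_i+X_i(t)<0\ \text{ for all } i\},\qquad u\in\R^d,
\]
and we wish to compute
\[
\psi(u,q)=E[e^{-q\tau(u)};\tau(u)<\infty],\qquad \psi(u)=\psi(u,0).
\]

For $d=2$ this question goes back to Chan, Yang and Zhang \cite{CYZ}. Avram,
Palmowski and Pistorius \cite{APP1,APP2} treated two companies that share every
claim in fixed proportions. Ruin then means that a one-dimensional process
crosses a broken line; see \cite{Michna,DHM} for further formulas in that model.
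For Brownian motion, $\tau$ is the exit time from a wedge, a classical object.
Beyond such cases one finds bounds and recursions \cite{CYZ,CaiLi,GBC} and
asymptotics \cite{PB,DHM}. We know of no earlier formula for $\psi$, even for
two independent companies with exponential claims.

The ruin of \emph{at least one} of two companies is a different problem, namely
exit from a convex quadrant. In the model (\ref{CL}) its probability follows
from the boundary value analysis of Cohen \cite{Cohen}; see \cite{BBRW}. The
lattice counterpart of our problem concerns walks that avoid a quadrant, and has
been solved for nearest-neighbour steps \cite{BM,RT,EP}.
\bigskip

{\bf The geometry of the problem.} The survival region is not convex. For $d=2$
it is three quarters of the plane, so the survival probability has no Laplace
transform to which the usual kernel method could be applied. However, although
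the reserves may jump into the negative orthant to any depth, they can leave it
only continuously, through one of its faces. We shall see that $\psi$ is the
potential of a function $\eta$ defined on these faces, and that $\eta$ solves an
integral system with an explicit positive kernel. The system is in the spirit of
the double layer potential and of Durbin's equation \cite{Durbin} for Brownian
motion and a curved boundary.

{\bf Reduction to recovery times.} Let $Q=[0,\infty)^d$ and let
\[
\sigma(z)=\inf\{t\ge0:\ z+X(t)\in Q\}
\]
be the first time at which all companies are solvent. For two companies, $\eta$
turns out to be determined by the mean of $\sigma$. In the model (\ref{CL}) this
gives
\begin{equation}\label{ballot}
1-\psi(-x,0)=\frac{m_1m_2}{p_2}\,\frac{E[\sigma(-x,0)]}{x},\qquad x>0,
\end{equation}
whatever the joint law of the claims. This is a planar analogue of the formula
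$1-\psi(0)=m/p$, which follows from the ballot theorem \cite{Takacs}.

Section \ref{s:system} derives the integral system. Section \ref{s:prob} solves
it by a series (Theorem \ref{T:series}) and proves (\ref{ballot}) (Theorem
\ref{T:ballot}). Section \ref{s:LT} finds the Laplace transform of $\psi$ for two
companies (Theorem \ref{T:conf}) and evaluates it for exponential claims. Three
technical lemmas are proved in the Appendix.

\section{The integral system on the boundary}\label{s:system}

Inequalities between vectors are meant coordinatewise, and $\eq$ is an
exponential time of rate $q$, independent of $X$. The open faces of $Q$ are
\[
\Lambda_i=\{w:\ w_i=0,\ w_j>0\text{ for }j\ne i\},\qquad
\Lambda=\Lambda_1\cup\dots\cup\Lambda_d .
\]
A function on $\Lambda$ is identified with the measure that has this density with
respect to surface measure. Put $T_j(x)=\inf\{t:X_j(t)\ge x\}$ for $x>0$, and
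\[
G_q(dz)=\int_0^\infty e^{-qt}P(X(t)\in dz)\,dt,\qquad
\nu_q(dz)=\int_0^\infty e^{-qt}P(X(t)\in dz)\,\frac{dt}{t}.
\]
Three known facts will be needed.
\begin{enumerate}
\item We have $X_j(T_j(x))=x$ and $E[T_j(x)]=x/m_j$. The one-dimensional
marginals of $G_q$, and hence those of $\nu_q$, are absolutely continuous
\cite[Cor.~8.9]{Kyp}.
\item Kendall's identity
$tP(T_j(x)\in dt)\,dx=xP(X_j(t)\in dx)\,dt$ holds \cite[Cor.~VII.3]{Bertoin}.
Applying it under all Esscher transforms in the other coordinates, and using
uniqueness of Laplace transforms, we get
\begin{equation}\label{kendall}
z_j\,\nu_q(dz)=\int_0^\infty E\big[e^{-qT_j(x)};X(T_j(x))\in dz\big]\,dx
\qquad\text{on }\{z_j>0\}.
\end{equation}
\item From almost every starting point, a planar L\'evy process never hits the
origin \cite[Sec.~II.5]{Bertoin}.
\end{enumerate}

The function $u\mapsto\psi(u,q)$ is non-increasing and right-continuous, so it
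suffices to find it almost everywhere. The first step is the classical
representation of a hitting probability as a potential \cite[Sec.~II.2]{Bertoin}.

\begin{Lem}\label{L:pot}
For $q>0$ there is a function $\eta_q\ge0$ on $\Lambda$, non-increasing on each
face, such that
\begin{equation}\label{pot}
\psi(-y,q)\,dy=\big(G_q*(q\one_Q+\eta_q)\big)(dy).
\end{equation}
The mass that $\eta_q$ gives to unit balls is uniformly bounded.
\end{Lem}

{\it Proof.} Let
$\mu(dw)=q\int E[e^{-q\sigma(z)};z+X(\sigma(z))\in dw]\,dz$. The Markov property
and time reversal at $\eq$ give
\[
(G_q*\mu)(dy)=\int P\big(\sigma(z)\le\eq,\ z+X(\eq)\in dy\big)\,dz=\psi(-y,q)\,dy.
\]
Here the choice between open and closed orthants, or between values and left
limits of the path, matters only at discontinuities of the monotone function
$\psi(\cdot,q)$, which form a null set. Since $\psi\le1$, the $\mu$-mass of unit
balls is bounded.

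Starting points in $Q$ contribute $q\one_Q$ to $\mu$. Let $\eta_q$ be the rest. It
is carried by $\partial Q$ because $X$ has no upward jumps, and then by $\Lambda$
because of fact 3, applied to pairs of coordinates. Let $B\subset\Lambda_i$ and
$h\ge0$ with $h_i=0$. A path that starts outside $Q-h$ and first enters $Q-h$ in
$B$ also first enters $Q$ at that point. By translation invariance,
$\eta_q(B+h)\le\eta_q(B)$. A locally finite measure on $\Lambda_i$ with this
property has a non-increasing density. \halmos

For $q\ge0$, $w\in\Lambda_i$ and $f\ge0$ on $\Lambda$, define
\begin{align}
h_q(w)&=m_i+q\int_0^\infty e^{-qt}
E\big[X_i(t)^-;\ X_j(t)\le w_j\text{ for }j\ne i\big]\frac{dt}{t},\label{h}\\
K_qf(w)&=\sum_{j\ne i}\frac1{w_j}
E\big[e^{-qT_j(w_j)}\,Y^j_i\,f(Y^j);\ Y^j\in\Lambda_j\big],
\qquad Y^j=w-X(T_j(w_j)),\label{K}
\end{align}
where $x^-=\max(-x,0)$ and $h_0=m_i$ on $\Lambda_i$. By (\ref{kendall}), the
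operator $K_q$ is explicit in terms of the laws of $X(t)$. Indeed, for a test
function $g$ on $\Lambda_i$,
\begin{equation}\label{Kweak}
\int_{\Lambda_i} g\,K_qf=\sum_{j\ne i}\int_{z_i<0<z_j}|z_i|\,\nu_q(dz)
\int g(w)\,(f\one_{\Lambda_j})(w-z)\prod_{k\ne i,j}dw_k,
\end{equation}
where $w_i=0$ and $w_j=z_j$. If $\nu_q$ has a density, this says that $K_q$ has
the kernel $w'_i\,\nu_q(w-w')$ for $w\in\Lambda_i$ and
$w'\in\Lambda\setminus\Lambda_i$. By (\ref{Kweak}) and fact 1, $K_q$ respects
equality almost everywhere.

\begin{Thm}\label{T:system}
For every $q>0$ we have $\eta_q=h_q+K_q\eta_q$ almost everywhere on $\Lambda$.
\end{Thm}

{\it Proof.} Fix $i$ and put $J(dz)=z_i\nu_q(dz)=J^+(dz)-J^-(dz)$. This signed
measure is finite, because $E|X_i(t)|=O(\sqrt t+t)$. Let
\[
M\varphi(y)=m_i\varphi(y)-(\Sigma\nabla\varphi(y))_i
+\int s_i\,\big(\varphi(y-s)-\varphi(y)\big)\,\Pi(ds).
\]
Differentiating the L\'evy--Khintchine formula gives
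\[
E[X_i(t)\varphi(y-X(t))]=t\,E[M\varphi(y-X(t))]
\]
for $\varphi(y)=e^{\mathrm i\beta\cdot y}$. The identity extends to Schwartz
functions, and then to smooth bounded $\varphi$ with bounded gradient. Hence
$J*\varphi=M(G_q*\varphi)$. We apply this to a mollification of
$q\one_Q+\eta_q$. The function $\psi(-y,q)$ equals $1$ in the interior of $Q$, and
$y-s\ge y$ for $\Pi$-almost all $s$. So (\ref{pot}) yields
\begin{equation}\label{flux}
\big(J*(q\one_Q+\eta_q)\big)(dy)=m_i\,dy\qquad\text{in the interior of }Q.
\end{equation}

We now let $y$ approach $\Lambda_i$. Write $\hat y$ for $y$ with its $i$th
coordinate replaced by $0$. Fix a continuous $g\ge0$ with compact support in
$\Lambda_i$, and integrate (\ref{flux}) against
$\delta^{-1}g(\hat y)\one_{\{0<y_i<\delta\}}$. The right side gives $m_i\int g$.
Put $f=\eta_q$ and $f_j=f\one_{\Lambda_j}$. As $\delta\downarrow0$, the terms on
the left behave as follows.

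(a) By (\ref{kendall}), $J^+*f_i$ gives
\[
\frac1\delta\int_0^\delta E\Big[e^{-qT_i(x)}\int_{\Lambda_i}
g\big(w+\hat X(T_i(x))\big)f(w)\,dw\Big]dx\ \longrightarrow\ \int gf .
\]
Indeed, $T_i(x)\to0$ as $x\to0$, and the inner integral is a bounded continuous
function of the shift. The measure $J^-*f_i$ gives nothing.

(b) For $j\ne i$, the term $J^+*f_j$ is at most a constant times
$\sup_{x<\delta}P(X_j(T_i(x))\ge\varepsilon)$, where $\varepsilon>0$ bounds $w_j$
from below on the support of $g$. This tends to $0$.

(c) The sum over $j\ne i$ of the terms $J^-*f_j$ is the right side of
(\ref{Kweak}), with $f$ replaced by its average over a segment of length $\delta$
in the positive $i$th direction. As $f$ is non-increasing, the sum increases to
$\int g\,K_qf$.

(d) The term $J^+*q\one_Q$ is at most $qJ^+(0<z_i<\delta)\int g$, which tends to
$0$. The measure $J^-*q\one_Q$ has density $h_q(\hat y)-m_i$ in the interior of
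$Q$.

Adding up, $m_i=\eta_q-K_q\eta_q-(h_q-m_i)$ almost everywhere on $\Lambda_i$.
\halmos

We now know that $K_q\eta_q$ is locally integrable. Steps (a)--(c) therefore
apply to any measurable $f$ with $0\le f\le\eta_q$, if in (c) we use Lebesgue's
differentiation theorem and dominated convergence. For such $f$,
\begin{equation}\label{trace}
\lim_{\delta\downarrow0}\frac1\delta\int_{0<y_i<\delta}g(\hat y)\,(J*f)(dy)
=\int_{\Lambda_i}g\,(f-K_qf).
\end{equation}

\section{Probabilistic solution}\label{s:prob}

The system of Theorem \ref{T:system} can be solved by iteration.

\begin{Thm}\label{T:series}
Suppose that $d=2$, or that $d$ is arbitrary and $X$ is of the form
{\rm(\ref{CL})}. Then
\begin{equation}\label{series}
\eta_q=\sum_{n\ge0}K_q^nh_q\qquad\text{a.e.}
\end{equation}
for $q>0$, and consequently
\begin{equation}\label{PKq}
\psi(-y,q)\,dy=P(X(\eq)\le y)\,dy+\sum_{n\ge0}\big(G_q*K_q^nh_q\big)(dy).
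\end{equation}
The ultimate ruin probability is given by
\begin{equation}\label{PK}
\psi(-y)\,dy=(G_0*\eta)(dy),\qquad\text{where }\ \eta:=\sum_{n\ge0}K_0^nh_0 .
\end{equation}
\end{Thm}

All the terms are non-negative. For a single company, (\ref{PK}) would read
$\psi(-y)\,dy=m\,G_0(dy)$, which is a form of the Pollaczek--Khinchine formula.
For $d=2$, if $G_0$ has a density $g_0$, it says that for almost all $u$
\[
\psi(u_1,u_2)=\int_0^\infty\eta(x,0)\,g_0(-u_1-x,-u_2)\,dx
+\int_0^\infty\eta(0,y)\,g_0(-u_1,-u_2-y)\,dy .
\]
If $X$ has the form (\ref{CL}) and $A$ is a non-negative matrix without zero
rows, then $AX$ has that form too. So the theorem also covers every polyhedral
ruin region $\{Az<0\}$. For $d\ge3$ and a general L\'evy process, Theorem
\ref{T:system} shows that the series is at most $\eta_q$; we do not prove
equality in that case.

For two companies the series has a direct meaning. Start the reserves at $-w$,
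where $w\in\Lambda$, so that exactly one company is in deficit. Wait until it
recovers. If the other company is then in deficit, wait until that one recovers,
and so on. Formally, let $t_0=0$ and $W_n=(w-X(t_n))^+$. If $W_n=0$, put
$t_{n+1}=t_n$. Otherwise $W_n$ has one positive coordinate $j$, and $t_{n+1}$ is
the first time after $t_n$ at which $X_j=w_j$. From (\ref{K}) and the Markov
property,
\begin{equation}\label{chain}
|w|\,K_q^nf(w)=E\big[e^{-qt_n}|W_n|\,f(W_n)\big],
\end{equation}
where the integrand is $0$ when $W_n=0$.

\begin{Lem}\label{L:chain}
Let $d=2$ and $w\in\Lambda$. Then $E[\sigma(-w)]=O(1+|w|)$ and
\begin{equation}\label{sumchain}
\sum_{n\ge0}E\big[|W_n|h_0(W_n)\big]=m_1m_2\,E[\sigma(-w)].
\end{equation}
Moreover $E|\varphi(W_n)|\to0$ for every measurable $\varphi$ of at most linear
growth with $\varphi(w')\to\varphi(0)=0$ as $w'\to0$.
\end{Lem}

{\it Proof.} By the law of large numbers in $L^1$, we have
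$E[\min_iX_i(s)]>0$ for some $s$. The random walk with steps
$\min_i(X_i(ks)-X_i(ks-s))$ has positive drift, and after $k$ steps it lies below
both coordinates of $X(ks)$. Its mean passage time over $|w|$ is $O(1+|w|)$,
which proves the first claim.

Let $t_\infty=\lim t_n$. Before $t_\infty$ some company is in deficit, so
$t_\infty\le\sigma(-w)$. By fact 1,
$m_1m_2E[t_{n+1}-t_n]=E[|W_n|h_0(W_n)]$. Hence $\sum_nE|W_n|<\infty$, and
$W_n\to0$ almost surely. Quasi-left-continuity gives $X(t_n)\to X(t_\infty)$, so
$X(t_\infty)\ge w$. Thus $t_\infty=\sigma(-w)$, and (\ref{sumchain}) follows. For
the last claim, use $|\varphi(w')|\le\varepsilon+c_\varepsilon|w'|$. \halmos

{\it Proof of Theorem \ref{T:series}.} Let $q>0$. By Theorem \ref{T:system}, the
functions $K_q^n\eta_q$ decrease almost everywhere to a limit $r$, which is the
difference between the two sides of (\ref{series}). We have $0\le r\le\eta_q$ and
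$r=K_qr$, and we must show that $r=0$.

Suppose first that $d=2$. Since $\eta_q$ is monotone, $|w|\eta_q(w)$ is at most the
integral of $\eta_q$ over the segment from $0$ to $w$. So Lemma \ref{L:chain}
applies to $\varphi(w)=|w|\eta_q(w)$, and (\ref{chain}) gives $r=0$.

Next let $X$ be given by (\ref{CL}). The measure $G_q*r$ has a density $\chi\le1$.
Every line in the direction $p$ meets $\partial Q$ exactly once. In the
coordinates $y=w+tp$, $w\in\Lambda_i$, Lebesgue measure is $p_i\,dw\,dt$.
Separating off the time since the last claim, we obtain for almost all $(w,t)$
\begin{equation}\label{line}
\chi(w+tp)=\frac{r(w)}{p_i}\,e^{-(\lambda+q)t}\one_{\{t>0\}}
+\lambda\int_{-\infty}^te^{-(\lambda+q)(t-s)}E[\chi(w+sp+C)]\,ds .
\end{equation}
Let $c(w)\ge r(w)/p_i$ be the limit of the right side as $t\downarrow0$, and let
$\chi^*$ be the essential supremum of $\chi$ on $Q$. In the present model
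\[
J*r=M\chi=p_i\chi-\lambda E[C_i\,\chi(\cdot+C)].
\]
Since $r=K_qr$, the limit in (\ref{trace}) is zero. Hence
$p_ic(w)\le\lambda E[C_i]\chi^*$ for almost all $w\in\Lambda_i$. For $t>0$,
equation (\ref{line}) now gives
\[
\chi(w+tp)\le e^{-(\lambda+q)t}c(w)
+\big(1-e^{-(\lambda+q)t}\big)\frac{\lambda\chi^*}{\lambda+q}
\le\chi^*\max\Big(\frac{\lambda E[C_i]}{p_i},\frac{\lambda}{\lambda+q}\Big).
\]
The maximum is smaller than $1$ for every $i$. Therefore $\chi^*=0$, and so $c=0$
and $r=0$. This proves (\ref{series}), and (\ref{PKq}) follows from (\ref{pot}).

Finally let $q\downarrow0$. The ratio $E[X_i(t)^-]/t$ is $O(t^{-1/2})$ near $0$ and
tends to $0$ at infinity. Hence $h_0\le h_q\le(1+o(1))h_0$ uniformly on $\Lambda$.
Also $K_q\uparrow K_0$, $G_q\uparrow G_0$ and $P(X(\eq)\le y)\to0$. Monotone
convergence in (\ref{PKq}) gives (\ref{PK}). \halmos

The proof shows that $\eta_q\to\eta$ almost everywhere, so $\eta$ has a
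non-increasing version on each face. By (\ref{PK}), it gives bounded mass to unit
balls.

\begin{Thm}\label{T:ballot}
Let $d=2$. Then
\begin{equation}\label{eta}
\eta(w)=m_1m_2\,\frac{E[\sigma(-w)]}{|w|},\qquad w\in\Lambda .
\end{equation}
On $\Lambda_i$ this function is continuous and decreases to $m_i$. In the model
{\rm(\ref{CL})} we also have $\eta(w)=p_i(1-\psi(-w))$ on $\Lambda_i$, so that
{\rm(\ref{ballot})} holds.
\end{Thm}

{\it Proof.} Formula (\ref{eta}) follows from (\ref{chain}) and (\ref{sumchain}).
The function $E[\sigma(-x,0)]$ is non-decreasing in $x$, while its ratio to $x$
agrees almost everywhere with a non-increasing function. So it has no jumps, and
the ratio is continuous and non-increasing. The L\'evy process
$x\mapsto X_2(T_1(x))$ has positive mean $m_2/m_1$, so
$E[X_2(T_1(x))^-]=o(x)$. Lemma \ref{L:chain} then gives
$E[\sigma(-x,0)]=x/m_1+o(x)$, that is, $\eta(x,0)\to m_2$. The other face is
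symmetric.

In the model (\ref{CL}), equation (\ref{line}) also holds for $q=0$, with $r$
replaced by $\eta$ and $\chi(y)=\psi(-y)$. At $t=0$ its right side jumps by
$\eta(w)/p_i$. By right-continuity of $\psi$, its left side jumps by
$1-\psi(-w)$. These agree for almost all $w$, and hence for all $w$, because one
is continuous and the other monotone. \halmos

\section{Laplace transform in the initial reserves}\label{s:LT}

From now on $d=2$, $q=0$, and the arguments of $\kappa$ are written $(a,b)$. For
$\Re a<0$ and $\Re b<0$ put
\[
F_1(a)=\int_0^\infty e^{ax}\eta(x,0)\,dx,\qquad
F_2(b)=\int_0^\infty e^{by}\eta(0,y)\,dy .
\]
These two functions determine $\psi$ through (\ref{PK}). When the claims have
light tails, we may also take transforms in (\ref{PK}).

\begin{Pro}
If $a,b<0$ and $\kappa(a,b)<0$, then
\begin{equation}\label{LT}
\tilde\psi(a,b):=\int_{\R^2}e^{-au_1-bu_2}\psi(u)\,du
=-\frac{F_1(a)+F_2(b)}{\kappa(a,b)} .
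\end{equation}
\end{Pro}

No assumption on the tails is made below. Since $\eta$ is monotone, integration by
parts shows that $F_1$ extends continuously to $\{\Re a\le0,\ a\ne0\}$, with
\[
-aF_1(a)=m_2+\int_0^\infty(1-e^{ax})\,(-d\eta(x,0)).
\]
The real part of the right side is at least $m_2$. Splitting the integral that
defines $F_1$ at $1/|a|$ gives an upper bound as well:
\begin{equation}\label{bounds}
\frac{m_2}{|a|}\le|F_1(a)|\le3\int_0^{1/|a|}\eta(x,0)\,dx .
\end{equation}
The same holds for $F_2$, with $m_1$ and $\eta(0,y)$.

We shall show that $F_1$ and $-F_2$ are analytic continuations of each other. The
continuation passes through the set
\[
V=\{(a,b)\in\C^2:\ \Re a\ge0,\ \Re b\ge0,\ \kappa(a,b)=0\},
\]
where the integrals defining them diverge. We assume that
\begin{equation}\label{NL}
\kappa(\mathrm i\beta)\ne0\qquad\text{for all }\beta\in\R^2\setminus\{0\}.
\end{equation}
This fails only if some non-trivial linear combination of $X_1$ and $X_2$ is
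integer valued.

\begin{Lem}\label{L:V}
For $(\alpha,\theta)\in[0,1]\times\R$ there is exactly one $z=z(\alpha,\theta)$ with
$\Re z\ge0$ for which
\begin{equation}\label{param}
(a,b)=\big(\alpha z+\mathrm i\theta,\ (1-\alpha)z-\mathrm i\theta\big)
\end{equation}
lies in $V$. It is continuous in $(\alpha,\theta)$ and vanishes for $\theta=0$. For
$\theta\ne0$ it has positive real part and is a simple zero, as a function of $z$,
of $\kappa(a,b)$. Moreover, for $\alpha=1$,
\begin{equation}\label{Ab}
E\big[e^{bX_2(T_1(x))}\big]=e^{-ax},\qquad x>0 .
\end{equation}
\end{Lem}

By (\ref{NL}), each point of $V\setminus\{0\}$ has $\Re(a+b)>0$. It therefore
comes from exactly one pair $(\alpha,\theta)$, namely
\begin{equation}\label{inverse}
\alpha=\frac{\Re a}{\Re(a+b)},\qquad
\theta=\frac{\Im(a\bar b)}{\Re(a+b)}=(1-\alpha)\Im a-\alpha\Im b .
\end{equation}
So $V$ is the strip $[0,1]\times\R$ with the segment $\theta=0$ shrunk to a point.
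On the edge $\alpha=0$ the coordinate $a=\mathrm i\theta$ runs through the imaginary
axis, and on the edge $\alpha=1$ so does $b=-\mathrm i\theta$.

Let $H_1=\{\Re a\le0\}$ and $H_2=\{\Re b\le0\}$. Attach $H_1$ to the first edge of
$V$ by the coordinate $a$, and $H_2$ to the second edge by the coordinate $b$. Call
the result $S$. It is a topological plane which, in the coordinates
$(\alpha,\theta)$, does not depend on $X$. The three origins form one point $0$.

The space $S\setminus\{0\}$ is a Riemann surface. Inside $V$, simplicity of the
zero makes $a$ or $b$ a local coordinate. On the first edge it says that
$\partial_b\kappa\ne0$. By Rouch\'e's theorem, $V$ is there locally a graph over a
half-disc in $\{\Re a\ge0\}$, so $a$ is a coordinate across that edge. Likewise $b$
is a coordinate across the second edge.

Gluing along the zeros of a kernel is an idea from the quarter plane
\cite{Cohen,FIM}. There the domains that are glued lie in the half-planes where
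the kernel is defined. Here we attach the opposite half-planes.

\begin{Thm}\label{T:conf}
Assume {\rm(\ref{NL})}. There is a unique homeomorphism $v:S\to\C$ that is
holomorphic off $0$ and whose restrictions $v_i$ to $H_i$ satisfy
$v_1(a)\sim-a/m_2$ as $a\uparrow0$. We have
\[
F_1(a)=\frac1{v_1(a)},\qquad F_2(b)=-\frac1{v_2(b)} .
\]
In particular, wherever {\rm(\ref{LT})} applies,
\[
\tilde\psi(a,b)=\frac1{\kappa(a,b)}\Big(\frac1{v_2(b)}-\frac1{v_1(a)}\Big).
\]
\end{Thm}

The proof is by approximation. Call $X$ \emph{regular} if $\Sigma$ is positive
definite and $\Pi$ is finite with bounded support. Regular processes satisfy
(\ref{NL}).

\begin{Lem}\label{L:reg}
If $X$ is regular, there is a homeomorphism $F:S\cup\{\infty\}\to\C\cup\{\infty\}$,
holomorphic on $S\setminus\{0\}$, with $F(0)=\infty$, $F(\infty)=0$, $F=F_1$ on $H_1$
and $F=-F_2$ on $H_2$.
\end{Lem}

\begin{Lem}\label{L:approx}
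There are regular processes $X^n$ with mean $(m_1,m_2)$ such that
$\kappa^n\to\kappa$ locally uniformly on $\{\Re a,\Re b\ge0\}$, and $\eta^n\to\eta$
in $L^1$ on every bounded part of $\Lambda$.
\end{Lem}

{\it Proof of Theorem \ref{T:conf}.} Let $F^n$ be the map of Lemma \ref{L:reg} for
$X^n$. We regard all these maps as functions on the same plane $S$, and write
$a^n,b^n$ for the coordinates (\ref{param}) belonging to $X^n$.

By Rouch\'e's theorem, $z^n\to z$ locally uniformly on $\{\theta\ne0\}$. For the
same reason, near each point of $S\setminus\{0\}$ one of the coordinates $a,b$ gives
a chart on a fixed disc for $X$ and for all $X^n$ with $n$ large, and these charts
converge. In such a chart the $F^n$ are univalent and omit $0$, so they form a
normal family by Koebe's distortion theorem. Inside $H_1$ and $H_2$ they converge
to $F_1$ and $-F_2$, by Lemma \ref{L:approx} and the monotonicity of $\eta^n$.
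Hence a subsequence converges locally uniformly on the connected set
$S\setminus\{0\}$ to a non-constant holomorphic function $F$, equal to $F_1$ on
$H_1$ and to $-F_2$ on $H_2$. By Hurwitz's theorem, $F$ is injective and has no
zeros.

We claim that $F\to\infty$ at $0$ and $F\to0$ at infinity. On $H_1$ and $H_2$ this
follows from (\ref{bounds}). On $V$ we use the maximum principle for $X^n$.

First consider the part $|\theta|\le1$. The harmonic function
$\Re(\sqrt{a^n}+\sqrt{b^n})$ is at least $\sqrt{|\theta|/2}$, by (\ref{inverse}). By
(\ref{bounds}), $|1/F^n|\le|\theta|/\min_i m_i$ on the two edges. On $|\theta|=1$ the
functions $1/F^n$ are uniformly bounded. So
$|1/F^n|\le c\Re(\sqrt{a^n}+\sqrt{b^n})$ on the whole part, with $c$ independent of
$n$. In the limit, $|1/F|\le c\Re(\sqrt a+\sqrt b)$, which tends to $0$ with $\theta$.

Next consider $|\theta|\ge R$, and put
$\varepsilon(R)=3\int_0^{1/R}(\eta(x,0)+\eta(0,x))\,dx$. On the edges,
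$|F^n|\le\varepsilon(R)+o(1)$ as $n\to\infty$, by (\ref{bounds}) and Lemma
\ref{L:approx}. The harmonic function $\Re[(1+a^n)^{-1/4}(1+b^n)^{-1/4}]$ is
positive, and is bounded below on $|\theta|=R$ uniformly in $n$. As $F^n$ vanishes
at infinity, the maximum principle gives, in the limit,
\[
|F|\le\varepsilon(R)+c_R\Re\big[(1+a)^{-1/4}(1+b)^{-1/4}\big]
\qquad\text{for }|\theta|\ge R .
\]
Since $|a|+|b|\ge|\theta|$, the upper limit of $|F|$ at infinity is at most
$\varepsilon(R)$. Letting $R\to\infty$ proves the claim.

Thus $F$ extends to a continuous injection of the sphere $S\cup\{\infty\}$ into the
Riemann sphere. Such a map is a homeomorphism, and $v=1/F$ has the stated
properties. If $v'$ is another such map, then $v'\circ v^{-1}$ is an injective
entire function fixing $0$. It is therefore linear, and the normalization gives
$v'=v$. \halmos

As a first example, take the proportional model of \cite{APP1,APP2}. There
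$X_1(t)-X_2(t)=(p_1-p_2)t$ with $p_1>p_2$; let the claims be non-lattice. Then
$\sigma(0,-y)=T_2(y)$, so $\eta(0,y)=m_1$ and $v_2(b)=b/m_1$. Continuing this
function through $V$ gives
\[
v_1(a)=\frac{\Phi_2((p_2-p_1)a)-a}{m_1},
\]
where $\Phi_2$ is the right inverse of $\kappa(0,\cdot)$.

\subsection{Exponential claims with common shocks}

Let claims arrive in three independent Poisson streams. The first has rate
$\lambda_1$ and hits company 1, the second has rate $\lambda_2$ and hits company 2,
and the third has rate $\lambda_0$ and hits both. All amounts are independent, and
those paid by company $i$ are exponential with parameter $\mu_i$. Assume that
$\lambda_0+\lambda_i>0$ for $i=1,2$. Put $k_i=p_i\mu_i$ and
$L=k_1+k_2+\lambda_0+\lambda_1+\lambda_2$. In the variables $s=1+a/\mu_1$ and
$r=1+b/\mu_2$,
\[
P(s,r):=sr\,\kappa(a,b)=k_1s^2r+k_2sr^2-Lsr+\lambda_1r+\lambda_2s+\lambda_0 .
\]
The discriminant of $P$ in $r$ is
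\[
\Delta_1(s)=(k_1s^2-Ls+\lambda_1)^2-4k_2s(\lambda_2s+\lambda_0).
\]
We have $\Delta_1(0)=\lambda_1^2$ and $\Delta_1(1)=(\mu_2m_2)^2$, and $\Delta_1$ takes
negative values in both $(0,1)$ and $(1,\infty)$. So its roots satisfy
$0\le s_1<s_2<1<s_3<s_4$. Define $\Delta_2(r)$ and $r_1,\dots,r_4$ symmetrically. On
$\{\Re s\le1\}\setminus[s_1,s_2]$ take the branch of $\sqrt{\Delta_1}$ that is
positive at $1$, and likewise for $\sqrt{\Delta_2}$. Set
\begin{gather*}
\xi(s)=\int_{s_2}^s\frac{dx}{\sqrt{\Delta_1(x)}},\qquad \xi_0=\xi(1),\qquad
\ell=\xi_0+\int_{r_2}^1\frac{dx}{\sqrt{\Delta_2(x)}},\\
\varpi=2\int_{s_1}^{s_2}\frac{dx}{\sqrt{|\Delta_1(x)|}},\qquad
\xi_\infty=\frac{\mathrm i\varpi}2+\int_{-\infty}^{s_1}\frac{dx}{\sqrt{|\Delta_1(x)|}} .
\end{gather*}
Let $\wp$ be the Weierstrass function with periods $2\ell$ and $\mathrm i\varpi$.

\begin{Cor}
In this model
\begin{equation}\label{ell}
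F_1(a)=\frac{\wp'(\xi_0)}{\mu_1\mu_2}\left[\frac1{\wp(\xi_\infty)-\wp(\xi_0)}
-\frac1{\wp(\xi(1+a/\mu_1))-\wp(\xi_0)}\right],
\end{equation}
and $F_2$ is obtained by exchanging the two companies. With no initial reserves,
\begin{equation}\label{zero}
\psi(0,0)=1+\frac{\wp'(\xi_0)\,\wp'(\xi_\infty)}
{k_1k_2\,\big(\wp(\xi_\infty)-\wp(\xi_0)\big)^2}.
\end{equation}
\end{Cor}

{\it Proof.} Condition (\ref{NL}) holds, so $v$ identifies $S\cup\{\infty\}$ with the
Riemann sphere. On $V$ we have $(\partial_rP)^2=\Delta_1(s)$ and
$(\partial_sP)^2=\Delta_2(r)$, and both derivatives are positive at $(1,1)$. Hence
the form $ds/\partial_rP=-dr/\partial_sP$ on $V$ continues as $ds/\sqrt{\Delta_1}$ to
$H_1\setminus[s_1,s_2]$, and as $-dr/\sqrt{\Delta_2}$ to $H_2\setminus[r_1,r_2]$.

Near the points $0$ and $\infty$ of the sphere, $V$ lies on the smooth branches of
the curve $P=0$ through $(1,1)$ and $(\infty,\infty)$, where the form is regular.
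So its primitive $\xi$ is continuous at these two points, and hence holomorphic.
Thus $\xi$ is defined modulo $\mathrm i\varpi$ on the sphere with the two slits
removed.

On the first slit $\Re\xi=0$, and opposite banks carry the values $\xi$ and $-\xi$.
On the second slit $\Re\xi=\ell$, and opposite banks carry $\xi$ and $2\ell-\xi$.
Therefore $\wp(\xi)$ is meromorphic on the whole sphere. By the maximum principle
$0<\Re\xi<\ell$ off the slits, so the only pole of $\wp(\xi)$ is at $s=s_2$. It is
simple, because $\xi^2$ has a simple zero there. Hence $\wp(\xi)$ is a M\"obius
function of $v$.

It follows that $1/v$ is a M\"obius function of $\wp(\xi)$. It has its pole at
$\wp(\xi_0)$ and its zero at $\wp(\xi_\infty)$, and it is asymptotic to $-m_2/a$ at
the origin. Since $\xi'(1)=1/(\mu_2m_2)$, this gives (\ref{ell}).

As $a\to-\infty$ we have $\xi-\xi_\infty\sim1/(p_1a)$. On the other hand,
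$-aF_1(a)\to\eta(0+,0)=p_2(1-\psi(0-,0))$ by Theorem \ref{T:ballot}. Finally
$\psi(0-,0)=\psi(0,0)$, because from $(-x,0)$ the reserves reach $Q$ before the first
claim with probability tending to $1$ as $x\downarrow0$. This proves (\ref{zero}).
\halmos

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{L:V}}

Put $Z=\alpha X_1+(1-\alpha)X_2$ and $D=X_1-X_2$. In the coordinates (\ref{param}),
$aX_1+bX_2=zZ+\mathrm i\theta D$. The process $Z$ has positive mean and no upward
jumps. Let $T(x)$ be its passage time to level $x$. Then $x\mapsto D(T(x))$ is a
L\'evy process, so
\[
E[e^{\mathrm i\theta D(T(x))}]=e^{-xz_0}\qquad\text{for some $z_0$ with }\Re z_0\ge0 .
\]
By the Markov property, $\exp(z_0Z+\mathrm i\theta D)$ has mean $1$ at time
$t\wedge T(x)$. We may let $x\to\infty$, since $\sup_{s\le t}Z(s)$ has all exponential
moments. Hence $z_0$ is a zero of $\kappa(a,b)$. For any $z$ with $\Re z\ge0$,
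Dynkin's formula gives
\[
e^{x(z-z_0)}-1=\kappa(a,b)\,E\int_0^{T(x)}e^{zZ(s)+\mathrm i\theta D(s)}\,ds,
\qquad x>0 .
\]
The expectation is finite, and is holomorphic in $\{\Re z>0\}$. So $z_0$ is the only
zero, and it is simple if $\Re z_0>0$. The latter holds for $\theta\ne0$ by
(\ref{NL}).

Continuity at $\theta\ne0$ follows from Rouch\'e's theorem. For $x\le1$ we have
$T(x)\le\sigma(-1,-1)$ for every $\alpha$. So $e^{-xz_0}\to1$ as $\theta\to0$,
uniformly in $\alpha$ and $x\le1$, and thus $z_0\to0$ uniformly in $\alpha$. For
$\alpha=1$ we have $D(T(x))=x-X_2(T_1(x))$, which gives (\ref{Ab}). \halmos

\subsection{Proof of Lemma \ref{L:reg}}

We construct $F$ by uniformization, and then check that its inverse Laplace
transform satisfies the integral system.

{\it The origin.} The function $\kappa$ is entire, with gradient $(m_1,m_2)$ at $0$.
Near $0$ its zero set is therefore a disc on which both $a$ and $b$ are coordinates.
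For small $(a,b)\ne0$ with $\Re a,\Re b\le0$,
\[
\Re\kappa(a,b)\le\kappa(\Re a,\Re b)
-\tfrac12(\Im a,\Im b)\,\Sigma\,(\Im a,\Im b)^\top<0 .
\]
So this disc consists of a part of $V$ and of the half-discs $\{\Re a\le0\}$ and
$\{\Re b\le0\}$, which meet only at $0$. It is thus a neighbourhood of $0$ in $S$,
and all of $S$ is a simply connected Riemann surface. By the uniformization
theorem there is an injective meromorphic function $F$ on $S$ with a pole at $0$.
We scale it so that $F=-m_2/a+O(1)$ there. Then also $F=m_1/b+O(1)$.

{\it Infinity.} Define a continuous function $\varrho$ on $S$ as $|a|$ on $H_1$,
$|\theta|$ on $V$ and $|b|$ on $H_2$. Each level set $\Gamma_R=\{\varrho=R\}$ is a
Jordan curve around $0$. On $\{\Re a,\Re b\ge0\}$ we have
\[
\kappa(a,b)=\tfrac12\Sigma_{22}(b-\zeta a)(b-\bar\zeta a)+O(1+|a|+|b|)
\]
for some $\zeta\notin\R$, and $\nabla\kappa$ differs by $O(1)$ from the gradient of the
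quadratic term. So far out on $V$, either $b=\zeta a+O(1)$ or $b=\bar\zeta a+O(1)$.
Since $\zeta$ is not real, it follows from this and (\ref{inverse}) that the
quantities
\[
|a|,\quad|b|,\quad\Re(a+b),\quad|\partial_a\kappa|,\quad|\partial_b\kappa|,\quad
|\alpha\,\partial_a\kappa+(1-\alpha)\partial_b\kappa|
\]
are all comparable to $\varrho$ there. Implicit differentiation gives
$\partial_\alpha z=O(\varrho)$. Hence $\Gamma_R$ has length $O(R)$ in the coordinates
$a$ and $b$.

Furthermore, there is a constant $c>1$ such that, for large $R$, each point of
$\Gamma_R$ is the centre of a coordinate disc of radius $R/c$ contained in
$\{R/c<\varrho<cR\}$. Indeed, at a point of $V$ one of $\Re a,\Re b$ is of order $R$,
say $\Re b$, and say $b=\zeta a+O(1)$. Consider $a'$ within a small multiple of $R$
from $a$. If $\Re a'\ge0$, Rouch\'e's theorem gives exactly one zero $b'$ near
$\zeta a'$. If $\Re a'\le0$, then $a'$ is a point of $H_1$. This gives the disc.
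Points of $H_i$ near the edge are covered by such discs, and for the others the
claim is clear.

Let $A(R)$ be the area enclosed by $F(\Gamma_R)$. Since the pole lies inside
$\Gamma_R$, the outside of $\Gamma_R$ is mapped into the enclosed region. The mean
value inequality on the coordinate discs gives
\[
|F'|^2\le c'R^{-2}\big(A(R/c)-A(cR)\big)\qquad\text{on }\Gamma_R .
\]
By the isoperimetric inequality, $A(cR)\le A(R)\le c''(A(R/c)-A(cR))$. Hence
$A(R)=O(R^{-2\delta})$ for some $\delta\in(0,1)$, and
\begin{equation}\label{decay}
F'=O(\varrho^{-1-\delta}).
\end{equation}
The nested regions enclosed by the curves $F(\Gamma_R)$ therefore shrink to a point,
which is not a value of $F$. Subtracting a constant, we take this point to be $0$.
Then $F$ is a homeomorphism of spheres.

{\it Identification.} Put $\phi_1(a)=F'(a)-m_2/a^2$ on $H_1$ and
$\phi_2(b)=-F'(b)-m_1/b^2$ on $H_2$. These functions are holomorphic also at $0$, and
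they decay as in (\ref{decay}). So
\[
g_i(x)=\frac1{2\pi\mathrm i}\int_{\mathrm i\R}e^{-ax}\phi_i(a)\,da
\]
is bounded and continuous, it vanishes for $x\le0$, and
$\phi_i(a)=\int_0^\infty e^{ax}g_i(x)\,dx$ for $\Re a<0$.

Fix $x>0$. Then $2\pi\mathrm i\,g_1(x)$ is the integral of $e^{-ax}\,dF$ along the
first edge of $V$, indented near $0$ into $\{\Re a>0\}$. We move this contour across
$V$ to the second edge, indented near $0$ into $\{\Re b<0\}$. This is allowed by
(\ref{decay}), since $|e^{-ax}|\le1$ on $V$. As $a$ runs upwards, $b$ runs downwards.
Hence
\[
g_1(x)=\frac1{2\pi\mathrm i}\int_{\mathcal L}e^{-a(b)x}
\Big(\phi_2(b)+\frac{m_1}{b^2}\Big)db ,
\]
where $\mathcal L$ is the upward imaginary axis indented to the left of $0$, and
$a(b)$ is the corresponding zero of $\kappa$.

By (\ref{Ab}), $e^{-a(b)x}=E[e^{bY}]$ for imaginary $b$, where $Y=X_2(T_1(x))$. The
left side is analytic at $0$. So $Y$ has exponential moments, and the identity holds
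on $\mathcal L$ if the indentation is small. Fubini's theorem gives
\[
g_1(x)=E\big[g_2(Y^-)+m_1Y^-\big].
\]
The same holds with the companies exchanged. Thus the function defined by
$\varphi(x,0)=m_2x+g_1(x)$ and $\varphi(0,y)=m_1y+g_2(y)$ satisfies
\[
\varphi(w)=|w|h_0(w)+E[\varphi(W_1)],\qquad w\in\Lambda .
\]
Iterating and using Lemma \ref{L:chain} and (\ref{eta}), we get
$\varphi(w)=|w|\eta(w)$. Therefore $F'=F_1'$ on $H_1$ and $F'=-F_2'$ on $H_2$. As $F$,
$F_1$ and $F_2$ all vanish at infinity, the lemma follows. \halmos

\subsection{Proof of Lemma \ref{L:approx}}

Obtain $X^n$ from $X$ by subtracting the compensated sum of the jumps of size at
most $1/n$ or greater than $n$, and adding $1/n$ times an independent standard
planar Brownian motion. Then $X^n$ is regular, it has the same mean as $X$, and
$\kappa^n\to\kappa$ as required.

The difference $X^n-X$ is a centred L\'evy process with $E|X^n(1)-X(1)|\to0$. Apply
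Doob's inequality to this martingale on $[0,1]$, and to the reversed martingale
$(X^n(t)-X(t))/t$ on $[1,\infty)$. It shows that
$\sup_t|X^n(t)-X(t)|/(1+t)\to0$ in probability. Since $X_i(t)/t\to m_i>0$, it follows
that $\psi^n\to\psi$ at the continuity points of $\psi$, hence almost everywhere.

Let $\mathcal A$ and $\mathcal A^n$ be the generators of $X$ and $X^n$, and let
$\varphi$ be smooth with compact support. Then $\mathcal A^n\varphi\to\mathcal A\varphi$
in $L^1(\R^2)$. By (\ref{PK}) and Dynkin's formula,
\[
\int\psi(-y)\,\mathcal A\varphi(y)\,dy
=\int_\Lambda\eta(w)\int_0^\infty E[\mathcal A\varphi(w+X(t))]\,dt\,dw
=-\int_\Lambda\varphi\,\eta ,
\]
and the same holds for $X^n$. So $\eta^n\to\eta$ vaguely as measures on $\R^2$. The
densities are monotone and $\eta$ is continuous, so they converge pointwise. As
$\eta$ has no atom at the origin, their integrals over bounded segments converge too.
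Scheff\'e's lemma gives the convergence in $L^1$. \halmos

\end{document}
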